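# Best Fit and First Fit under random order: the ratio lies between 1.16 and 9/7

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the asymptotic random-order ratio of Best Fit for bin packing is at most $9/7<1.286$. The previous upper bound was $3/2-\varepsilon$ with $\varepsilon\approx10^{-9}$. We also raise the lower bound from $1.1558$ to $1.16$. Both bounds hold for First Fit as well, and no proof uses a computer.

## 1. Introduction

An instance $I$ consists of $n$ labelled items with sizes in $(0,1]$. Let $\mathrm{OPT}(I)$ be the least number of unit bins that hold them. Best Fit (BF) puts each arriving item into the fullest bin in which it fits, and First Fit (FF) puts it into the earliest such bin. Both open a new bin only if the item fits nowhere. The *random-order ratio* of an algorithm $A$ is
$$RR_A=\limsup_{m\to\infty}\ \sup_{\mathrm{OPT}(I)=m}\frac{\mathbb E\,A(I_\sigma)}{m},$$
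where $I_\sigma$ lists $I$ in uniformly random order.

### Previous results

Both algorithms have asymptotic worst-case ratio $17/10$ [6]. The bounds on $RR_{BF}$ are as follows.

| Source | Lower bound | Upper bound |
|---|---|---|
| Kenyon [7] | 1.08 | $3/2$ |
| Albers, Khan, Ladewig [1] | 1.10 | |
| Hebbar, Khan, Sreenivas [5] | 1.144 | $3/2-\varepsilon$, $\varepsilon\approx10^{-9}$ |
| Epstein, Levin [3] | 1.15582656 | |
| **This paper** | **1.16** | **9/7** |

Ayyadevara, Dabas, Khan and Sreenivas [2] proved that BF has ratio $1$ when all sizes exceed $1/3$, and ratio at most $1.49107$ when all sizes lie in $(1/4,1/2]$. For FF, I know of no earlier general upper bound below $17/10$. The recent lower bound of $3/2$ in [8] concerns the *absolute* random-order ratio and uses instances with $\mathrm{OPT}=2$.

### New results

Throughout, $A$ is either BF or FF.

**Theorem 1.** Uniformly over all instances,
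$$\mathbb E\,A(I_\sigma)\le \tfrac97\,\mathrm{OPT}(I)+o(\mathrm{OPT}(I)).$$
If all sizes exceed $1/4$, then $9/7$ can be replaced by $5/4$.

**Theorem 2.** $RR_A>1.16$, even for instances with all sizes in $(1/4,1/2)$.

The exact ratios remain open.

### Method and credit

The upper bound has two steps. First, in a typical short window of the input there is a threshold $a$ with two properties: almost all new bins get filled above $1-a$, and they get there using only items of size at least $a$. Second, we choose weights that depend on $a$ and on an optimal packing. A bin of too little weight is charged to a bin of surplus weight *in a different arrival sequence*. That sequence is obtained by replacing one item with a larger item from the same optimal bin.

Weight functions are classical [6]. Their use under random order, and the idea of looking for bins of surplus weight, come from [5]. Our ramp-shaped weights resemble Gomory's mixed-integer rounding functions. The threshold refines Kenyon's idea [7] of cutting the input at a time after which small items open no bins. The lower bound passes through i.i.d. inputs as in [7, 1], and uses geometrically separated perturbations, a device from the worst-case examples of [6].

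### Conventions

We use the same letter for an item and its size, and $\mathrm{vol}$ denotes total size. The *gap* of a bin is $1$ minus its load. Ties in BF do not affect the multiset of loads, so we break them by opening time. Each algorithm then uses the first fitting bin in a *preference order*: increasing gap for BF, and opening order for FF.

We use two standard facts.

- Any two bins of $A$ have total load above $1$. So $A$ uses at most $2\,\mathrm{OPT}(I)$ bins, and a segment $\omega$ of the input opens at most $2\,\mathrm{vol}(\omega)+1$ bins.
- A sum of numbers from $[0,1]$, sampled without replacement, has variance at most its mean.

## 2. One window

**Lemma 3 (replacement).** Run $A$ on a sequence, starting from any partial packing. Suppose it opens a bin $B$ whose first items are $x_1,\dots,x_j$, where $j\ge2$. Let $h$ be an item outside the sequence.

(a) If $h\ge x_j$ and $x_1+\dots+x_{j-1}+h\le1$, then replacing $x_j$ by $h$ in the sequence yields a bin that begins with $x_1,\dots,x_{j-1},h$.

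(b) If $x_1\le h\le1/2$ and $h+x_2\le1$, then replacing $x_1$ by $h$ yields a bin that begins with $h,x_2$.

*Proof.* (a) The two runs agree before the replaced step. The bins preferred to $B$ cannot take $x_j$, so they cannot take $h$. The bin $B$ can.

(b) When $x_1$ opens $B$, all other gaps are below $x_1$. So $h$ also opens a bin, which we again call $B$. We claim that until $x_2$ arrives, the other bins are identical in the two runs and have gaps below $x_1$.

While the claim holds, $B$ has strictly the largest gap in both runs, because its gap is at least $1/2\ge x_1$. So the two preference orders coincide. The gap of $B$ is no larger in the second run. Hence an item that avoids $B$ in the first run is placed identically in the second. If it opens a bin, it exceeds $1-x_1$ and leaves a gap below $x_1$. This proves the claim by induction.

Finally, $x_2$ fits in $B$ and in no bin preferred to $B$. ∎

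Fix a partial packing, a set $R$ of further items, an integer $1\le\ell\le|R|$, and a threshold $a\in[1/5,1]$. Put $\theta=\ell/|R|$. Run $A$ on a uniformly random sequence $\omega$ of $\ell$ distinct items of $R$. A bin opened during $\omega$ is *new*. A new bin is *faulty* if

- **(F1)** its gap at the end of $\omega$ is at least $a$; or
- **(F2)** $a>1/5$, and the bin received an item smaller than $a$ while its gap was at least $a$. An empty bin has gap $1$.

Let $N$ count the new bins and $F$ the faulty ones. Let $\rho=5/4$ if all items of $R$ exceed $1/4$, and $\rho=9/7$ otherwise.

**Proposition 4.** $\ \mathbb E N\le(\rho\theta+\theta^2)\,\mathrm{OPT}(R)+2\,\mathbb EF.$

If $a=1/5$, every nonfaulty new bin has load above $4/5$. The proposition then follows from $\mathbb E\,\mathrm{vol}(\omega)\le\theta\,\mathrm{OPT}(R)$. For the rest of this section, let $a>1/5$ and $c=1-a$.

### 2.1 Cores, special items and rich bins

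The *core* of a nonfaulty new bin is the set of its items of size at least $a$. Since (F1) and (F2) both fail, these are the first items of the bin, and their total size exceeds $c$.

Call an item $x\ge a$

- *light* if $x\le c/2$,
- *heavy* if $c/2<x\le c$,
- *huge* if $x>c$.

A huge item leaves no room for another item of size at least $a$. Neither do two heavy items.

Count a light item as one *unit* and a heavy item as two units. A core either is a single huge item or has at least three units.

We distinguish two cases.

- **Case 1:** every item of $R$ of size at least $a$ exceeds $1/4$. Put $b=1/2$.
- **Case 2:** otherwise. Then $a\le1/4$ and $\rho=9/7$. Put $b=2a$.

Fix an optimal packing of $R$ and delete from it the items smaller than $a$. Call the resulting bins *optimal bins*. An optimal bin is *critical* if it consists of two light items and a heavy item $h\le b$. Its light items are *special*, and for each of them, $p$, we put $h(p)=h$. The other light item has size at least $a$, so
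$$p<h(p)\le b\le\tfrac12,\qquad p+h(p)\le c. \tag{1}$$

A new bin is *rich* if it begins in one of three ways:

- with two heavy items;
- with a heavy and a light item, in either order, of total size at most $c$;
- with two light items followed by a heavy item.

The core of a nonfaulty rich bin contains a heavy item and has at least four units. For the second pattern, this holds because the core must exceed $c$.

### 2.2 Weights

**Lemma 5.** There are $\beta\in\{6,7\}$ and weights $w:R\to[0,\infty)$ with the following properties.

1. $w(R)\le\rho\beta\,\mathrm{OPT}(R)$.
2. The core of a nonfaulty rich bin has weight at least $\beta+1$.
3. Every core has weight at least $\beta-\frac12$. A core of weight below $\beta$ contains exactly one special item $p$ and has one of two forms:
   - **(D1)** $\{p,g\}$, where $g$ is heavy and $g\le1/2$;
   - **(D2)** $\{p,x,y\}$, where $x,y$ are light and $x+y+h(p)\le1$.

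*Proof.* Items smaller than $a$ get weight $0$. The other weights are as follows, with $\varphi$ defined below.

| | $\beta$ | special | other light $x$ | heavy $x$ | huge |
|---|---|---|---|---|---|
| Case 1 | 6 | $2$ | $5/2$ | $7/2$ if $x\le\frac12$, otherwise $4$ | 6 |
| Case 2 | 7 | $5/2$ | $2+\varphi(x-a)$ | $4+\varphi(x-2a)$ | 7 |

**Case 1.** An optimal bin has at most three items. If it has three, it consists of three light items or is critical, so it weighs $15/2$. If it has fewer, it weighs at most $4+7/2$. Since $15/2=\frac54\beta$, property 1 holds.

A rich core has two heavy items, or a heavy item and two others. So it weighs at least $7$.

A huge item weighs $6$, and any three items weigh at least $6$. A core of two items contains a heavy item. It weighs less than $6$ only if it has the form (D1), and then it weighs $11/2$.

**Case 2.** Let $d=1-4a\ge0$. Define
$$\varphi(t)=\begin{cases}0&t\le0,\\ t/d&0<t\le d,\\ 1&t>d.\end{cases}$$
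The middle range is empty if $d=0$. For real numbers $t_i$,
$$\textstyle\sum t_i>d\ \Longrightarrow\ \sum\varphi(t_i)\ge1, \tag{2}$$
$$\textstyle\sum t_i\le d\ \text{ and all } t_i\ge0\ \Longrightarrow\ \sum\varphi(t_i)\le1. \tag{3}$$

The *excess* of an item $x$ with $u$ units is $x-ua$. Such an item weighs at least $2u$. If it is not special, it weighs exactly $2u+\varphi(x-ua)$.

*Property 1.* We show that each optimal bin weighs at most $9$. This is clear for a huge item, and a critical bin weighs exactly $9$. Every other optimal bin has no special item. It has at most four units, because $5a>1$, $c/2+3a>1$, and two heavy items leave no room for a third item.

- With at most three units, it weighs at most $6+3$.
- With four units, its excesses sum to at most $d$. If all are nonnegative, it weighs at most $8+1$ by (3).
- With four units and a negative excess, it contains a heavy item below $2a$. As it is not critical, it consists of two heavy items and weighs at most $4+5$.

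*Property 2.* Four units weigh at least $8$.

*Property 3.* Only cores with exactly three units can weigh less than $7$. Their excesses sum to more than $c-3a=d$. By (2), such a core weighs at least $7$ if it has no special item. It also weighs at least $7$ if it has two or more special items.

With exactly one special item $p$, it weighs at least $13/2$. Suppose it weighs less than $7$.

- If it is $\{p,g\}$, then $\varphi(g-2a)<1/2$. Hence $g\le2a+d/2=1/2$.
- If it is $\{p,x,y\}$, then $\varphi(x-a)+\varphi(y-a)<1/2$. By (2) and (1), $x+y\le2a+d=1-2a\le1-h(p)$. ∎

### 2.3 Proof of Proposition 4

Call a nonfaulty new bin *deficient* if its core weighs less than $\beta$. Let $D$ count the deficient bins, and let $G$ count the rich bins, faulty or not. We claim that
$$\mathbb ED\le2\,\mathbb EG+2\theta^2\,\mathrm{OPT}(R). \tag{4}$$

There are at most $2\,\mathrm{OPT}(R)$ special items $p$. For each, the probability that both $p$ and $h(p)$ occur in $\omega$ is at most $\theta^2$. So the last term of (4) covers the deficient bins whose item $h(p)$ occurs in $\omega$.

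Now consider a pair $(\omega,B)$, where $B$ is deficient with special item $p$, and $h=h(p)$ does not occur in $\omega$. Replace $p$ by $h$ to obtain a sequence $\omega'$. We show that in the run on $\omega'$, the item $h$ lies in a rich bin $B'$.

- **(D1).** Here $g+h\le1$. By Lemma 3, $B'$ begins with the heavy items $g$ and $h$, in some order. Moreover $g+p>c\ge h+p$ by (1), so $h<g$.
- **(D2), with $p$ first or second in $B$.** Let $x$ be the other of the first two items. Then $x+h\le1-y\le c$. By Lemma 3, $B'$ begins with $x$ and $h$, in some order.
- **(D2), with $p$ third in $B$.** By Lemma 3(a), $B'$ begins with two light items followed by $h$.

The pair $(\omega',B')$ determines $h$. If $B'$ begins with two heavy items, $h$ is the smaller one. Otherwise $h$ is the first heavy item of $B'$. Given $h$, there are only two choices for $p$, and $p$ determines $(\omega,B)$. So the map $(\omega,B)\mapsto(\omega',B')$ is at most two-to-one. All sequences are equally likely, and (4) follows.

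Summing the weights of all cores gives
$$w(\omega)\ge\beta(N-F)-\tfrac12D+(G-F).$$
Also $\mathbb E\,w(\omega)=\theta\,w(R)\le\rho\beta\theta\,\mathrm{OPT}(R)$. Together with (4), this yields
$$\beta\,\mathbb EN\le(\rho\beta\theta+\theta^2)\,\mathrm{OPT}(R)+(\beta+1)\,\mathbb EF.$$
Dividing by $\beta$ proves the proposition. ∎

## 3. Proof of Theorem 1

Let $m=\mathrm{OPT}(I)$, so $n\ge m$. All $o(\cdot)$ terms refer to $m\to\infty$ and are uniform in $I$.

The next lemma is essentially due to Kenyon [7]. We include a short proof by linear grouping [4].

**Lemma 6.** Fix $\eta\in(0,1)$. A uniformly random $r$-subset $R$ of $I$ satisfies $\mathrm{OPT}(R)\le(r/n+\eta)m$ with probability $1-o(1)$, uniformly in $r$.

*Proof.* Let $\delta=\eta/4$. Sort the items larger than $\delta$ in decreasing order. Cut them into groups $G_1,G_2,\dots$ of $\lceil\delta m\rceil$ items, the last possibly smaller. There are $O_\delta(1)$ groups. By Chebyshev's inequality, with probability $1-o(1)$,
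$$|R\cap G_i|\le\tfrac rn|G_i|+m^{2/3}\ \text{ for all } i,\qquad \mathrm{vol}(R)\le\tfrac rn m+m^{2/3}.$$

Classify the bins of an optimal packing of $I$ by how many items they hold from each group. There are $O_\delta(1)$ classes. Keep a fraction $r/n$ of each class, rounded up. In the kept bins, use the places of items of $G_i$ for items of $R\cap G_{i+1}$. Give every remaining item of $R$ larger than $\delta$ its own bin. This uses at most $(r/n+\delta)m+o(m)$ bins.

Add the other items of $R$ by First Fit. If this opens a bin, the total is at most $\mathrm{vol}(R)/(1-\delta)+1\le(r/n+2\delta)m+o(m)$. ∎

Fix $\varepsilon\in(0,1/2)$. From now on, $\rho=5/4$ if all items of $I$ exceed $1/4$, and $\rho=9/7$ otherwise.

**Cells.** At most $4m$ items exceed $1/5$. Taking quantiles of their sizes, choose
$$\tfrac15=a_0<a_1<\dots<a_k=1,\qquad k\le5/\varepsilon^2,$$
so that each open interval $(a_{j-1},a_j)$ contains the sizes of at most $\varepsilon^2m$ items. *Cell* $j$ is the interval $[a_{j-1},a_j)$. Let $Z_j(t)$ be the number of bins whose gap lies in cell $j$ after $t$ arrivals.

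**A scale.** Put $q=\lceil5/\varepsilon^3\rceil$, so that $k/q\le\varepsilon$. The $q$ ranges $(q^{3i},q^{3i+3}]$, for $0\le i<q$, are disjoint. At any time, at most $k$ of them contain one of the numbers $Z_j(t)$. By averaging, some $K=q^{3i+1}$ satisfies
$$\frac1n\sum_{t=1}^n\Pr\big[Z_j(t)\in(K/q,\ q^2K]\text{ for some }j\big]\le\varepsilon. \tag{5}$$
The number $K$ is not random, and it is bounded in terms of $\varepsilon$. Put
$$\ell=\lceil Kn/m\rceil,\qquad\lambda=\ell m/n\in[K,2K].$$
For large $m$ we have $\ell\le\varepsilon n$.

**A random window.** Choose $S$ uniformly from $\{0,\dots,n-1\}$, independently of the arrival order. The window consists of steps $S+1,\dots,\min(S+\ell,n)$. Let $N$ count the bins opened in it.

Given $S$, the volume of the window has mean and variance at most $\lambda$. Since $\lambda\ge2$,
$$(\mathbb EN^2)^{1/2}\le2\sqrt{\lambda^2+\lambda}+1\le3\lambda. \tag{6}$$
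Each step after the $\ell$-th lies in the window with probability exactly $\ell/n=\lambda/m$. The first $\ell$ steps open at most $3\lambda$ bins in expectation. Hence
$$\mathbb E\,A(I_\sigma)\le\frac m\lambda\,\mathbb EN+3\lambda. \tag{7}$$

The *history* consists of $S$ and the first $S$ arrivals. Let $R$ be the set of items that have not yet arrived. Call the history *typical* if
$$|R|\ge\varepsilon n\quad\text{and}\quad\mathrm{OPT}(R)\le(1+\varepsilon)\,m|R|/n.$$
By Lemma 6 with $\eta=\varepsilon^2$, this fails with probability at most $\varepsilon+o(1)$.

Given a typical history, the window is a uniformly random sequence of $\ell$ distinct items of $R$. The ratio $\theta=\ell/|R|$ satisfies
$$\theta\le\frac{\lambda}{\varepsilon m}=o(1),\qquad\theta\,\mathrm{OPT}(R)\le(1+\varepsilon)\lambda. \tag{8}$$

**The threshold.** Call cell $j$ *crowded* if $Z_j(S)>qK$. Let $a=a_j$ for the largest crowded $j$, and let $a=1/5$ if no cell is crowded. The history determines $a$, so Proposition 4 applies conditionally on each typical history.

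Let $V_j$ count the entries of bins into cell $j$, and their exits from it, during the window. Gaps only decrease, so each of the at most $2m$ bins enters and leaves a cell at most once in the whole run. Hence $\mathbb EV_j\le4m\ell/n\le8K$.

Let $\mathcal E$ be the event that all of the following hold:

- the history is typical;
- $V_j\le qK$ for every $j$;
- no $Z_j(S+\ell)$ lies in $(K/q,\ q^2K]$.

By Markov's inequality and (5),
$$\Pr[\mathcal E^c]\le\varepsilon+8k/q+\varepsilon+o(1)\le10\varepsilon+o(1).$$

**Faulty bins.** Assume that $\mathcal E$ holds.

Every cell $j$ contained in $[a,1)$ is not crowded, so $Z_j(S+\ell)\le2qK\le q^2K$. The last condition of $\mathcal E$ then gives $Z_j(S+\ell)\le K/q$. Thus at most $kK/q\le\varepsilon\lambda$ bins satisfy (F1).

For (F2), suppose $a=a_j$ with $j\ge1$. Since $Z_j(S)>V_j$, some bin opened before the window has its gap in $[a_{j-1},a)$ throughout the window. Every item of size at most $a_{j-1}$ fits in that bin. So FF never puts such an item into a new bin. Likewise, BF never puts it into an empty bin or a bin with gap at least $a$.

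Hence the number of bins satisfying (F2) is at most the number $Y$ of window items with size in $(a_{j-1},a_j)$. Put $Y=0$ if $a=1/5$. Given any typical history, $\mathbb EY\le\theta\varepsilon^2m\le\varepsilon\lambda$ by (8).

Outside $\mathcal E$ we use $F\le N$. Altogether,
$$\mathbb E[F\,\mathbf 1_{\rm typical}]\le2\varepsilon\lambda+\mathbb E[N\mathbf 1_{\mathcal E^c}].$$

**Conclusion.** Apply Proposition 4 and (8) to the typical histories. The other histories lie in $\mathcal E^c$, so
$$\mathbb EN\le(\rho+o(1))(1+\varepsilon)\lambda+4\varepsilon\lambda+3\,\mathbb E[N\mathbf 1_{\mathcal E^c}].$$
By Cauchy–Schwarz and (6), $\mathbb E[N\mathbf 1_{\mathcal E^c}]\le3\lambda\sqrt{10\varepsilon+o(1)}$. Since $\lambda=O_\varepsilon(1)$, inequality (7) gives
$$\frac{\mathbb E\,A(I_\sigma)}m\le\rho(1+\varepsilon)+4\varepsilon+9\sqrt{10\varepsilon}+o(1).$$
As $\varepsilon$ is arbitrary, Theorem 1 follows. ∎

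## 4. Proof of Theorem 2

### 4.1 The input

Generate items independently. Each is *small* with probability $2/3$ and *medium* with probability $1/3$. Each also has an independent uniform *rank* in $(0,1)$.

Put $\varepsilon_i=3^{i-n}/100$. Among the first $n$ items, the one with the $i$-th smallest rank gets size $\frac14+\varepsilon_i$ if it is small, and size $\frac12-2\varepsilon_i$ if it is medium.

Any two items fit in a bin, and no four do. Three items fit exactly when they are all small, or when two are small and the third is a medium item of higher rank than both.

To bound the optimum, cut $(0,1)$ into $M$ equal intervals. As far as possible, pack each medium item with two small items from the preceding interval. In expectation $O(n/M+\sqrt{nM})$ items are left over. Taking $M=\lceil n^{1/3}\rceil$ gives $\mathbb E\,\mathrm{OPT}\le n/3+o(n)$. We shall prove that
$$3\,\mathbb EA\ge1.1603\,n-O(1). \tag{9}$$

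Given the multiset of sizes, the arrival order is uniform. So (9) implies that some multiset has ratio at least $1.1603-o(1)$. Its optimum is at least $n/3$, and Theorem 2 follows.

### 4.2 Pairs

Both algorithms put an item into a two-item bin whenever possible. Otherwise they put it into the one-item bin if there is one, and into a new bin if not.

The first two items of a bin form a *pair*, which *waits* until the bin receives a third item. There are four kinds of pairs.

- A *medium pair* has two medium items. It accepts nothing.
- A *closed pair* has a medium item and a small item of higher rank. It accepts nothing.
- An *open pair* has a medium item of rank $v$ and a small item of lower rank. It accepts the small items of rank below $v$.
- A *small pair* has two small items, of maximum rank $\mu$. It accepts all small items, and the medium items of rank above $\mu$.

While a small pair waits, no pair containing a small item is formed. In particular, at most one small pair waits at any time.

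BF prefers open pairs in increasing order of $v$, and then the small pair. Thus both algorithms can be described by types and ranks alone, and we may continue the process beyond time $n$.

The *level* is the largest $v$ among the waiting open pairs, or $0$ if there are none.

Let $N_{\rm m},N_{\rm c},N_{\rm o},N_{\rm s}$ be the expected numbers of medium, closed, open and small pairs formed by time $n$. Let $J$ be the expected number of small pairs that receive a medium item by then. Let $U$ be the expected number of open pairs still waiting at time $n$. Put $\Delta=N_{\rm c}-N_{\rm o}$.

Counting medium items and small items gives
$$n/3=2N_{\rm m}+N_{\rm c}+N_{\rm o}+J+O(1), \tag{10}$$
$$2n/3=3N_{\rm s}-J+N_{\rm c}+2N_{\rm o}-U+O(1). \tag{11}$$
Counting the bins that lack a third item, and then using (10), gives
$$3\,\mathbb EA=n+N_{\rm m}+N_{\rm c}+U+O(1)=\tfrac76n-\tfrac12(J-\Delta)+U+O(1). \tag{12}$$

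### 4.3 The distribution of a pair

Cut the input into *rounds*, each ending when a pair is formed. The *skeleton* of a round is the whole input up to the end of that round, with the two items of its pair erased but their positions marked.

The other items of the round go to earlier pairs, in a way that does not depend on the erased items. So, given the skeleton, the two erased items are independent. Each is distributed as a fresh item conditioned on being accepted by no pair waiting at its arrival.

For a skeleton, put
$$\delta=\Pr[\text{closed}\mid\text{skeleton}]-\Pr[\text{open}\mid\text{skeleton}].$$
Then $\Delta$ is the expected sum of $\delta$ over the rounds that end by time $n$. There are two types of skeleton.

**Type I: no small pair waits when the first erased item arrives.** Let $1-s_1$ and $1-s_2$ be the levels when the two erased items arrive. Then $s_1\le s_2$.

Up to the normalizing factor $1+2s_i$, the $i$-th erased item is medium with rank density $1$ on $(0,1)$, or small with rank density $2$ on $(1-s_i,1)$. Put $Z=(1+2s_1)(1+2s_2)$. Integration gives the conditional probabilities
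$$Z\Pr[\text{small pair}]=4s_1s_2,\qquad Z\Pr[\text{open}]=s_1^2+s_2^2,\qquad Z\delta=\sum_{i=1}^22s_i(1-s_i). \tag{13}$$

**Type II: a small pair, of maximum rank $\mu$, waits at that time.** The first erased item is medium, with rank uniform on $(0,\mu)$. So no small pair is formed.

If the waiting small pair is still there when the second erased item arrives, a medium pair is formed and $\delta=0$. Otherwise, let $\tau$ be the level at that arrival. We have $\tau<\mu$, because the level has not risen since the small pair was formed. Then $\delta$ is a positive multiple of
$$\int_0^\mu\!\!\int_\tau^1\operatorname{sgn}(r-v)\,dr\,dv=\mu(1-\mu)+\tau(\mu-\tau)\ \ge\ \mu(1-\mu). \tag{14}$$

Thus $\delta\ge0$ for every skeleton. Since $s_1^2+s_2^2\ge2s_1s_2$, we obtain
$$N_{\rm c}\ge N_{\rm o}\ge N_{\rm s}/2. \tag{15}$$

**Lemma 7.** $J\le\kappa N_{\rm s}$, where $\kappa=5-12\ln\frac32<0.135$.

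*Proof.* Condition on a type I skeleton and on the pair being small. Then $z=1-\mu$ is the minimum of independent uniform variables on $(0,s_1)$ and $(0,s_2)$. So $z/s_2$ is stochastically dominated by the minimum of two independent uniform variables on $(0,1)$.

While this pair waits, the level stays at most $1-s_2$. At each step it therefore receives a small item with probability at least $2s_2/3$, and a medium item with probability $z/3$. The probability that its third item is medium is at most
$$\mathbb E\,\frac z{z+2s_2}\le\int_0^12(1-x)\frac x{x+2}\,dx=\kappa.\qquad∎$$

**Lemma 8.** $\Delta\ge N_{\rm s}/19-1$.

*Proof.* At the end of a round, let $g$ be the conditional expectation of the next round's $\delta$, given the input so far. The expected sum of $g$ over the rounds ending by time $n$ is at most $\Delta+1$. Since $\delta\ge0$, we can bound $g$ from below by keeping only some skeletons of the next round.

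Consider a round of type I.

*Suppose it forms an open pair with medium rank $v=1-z$.* The level is now $v$, and no small pair waits. Keep the skeletons in which the next round has exactly two arrivals. They give
$$g\ge2\cdot\tfrac13\cdot\tfrac23\int_v^1(2r-1)\,dr=\tfrac49\,z(1-z).$$

*Suppose it forms a small pair with maximum rank $\mu=1-z$.* The level is $1-s_2$. Keep the skeletons in which the next round consists of an erased item, then a small item of rank above $1-s_2$, then an erased item. The middle item completes the small pair. By (14),
$$g\ge\tfrac13\cdot\tfrac{2s_2}3\cdot\tfrac23\,\mu(1-\mu)=\tfrac4{27}\,s_2\,z(1-z).$$

Now average over the pair formed in the current round, using the unnormalized densities above.

- Open pairs whose $i$-th item is small have density $2(s_i-z)$ in $z\in(0,s_i)$.
- Small pairs have density at least $8(s_1-z)$ in $z\in(0,s_1)$, as one sees by restricting both ranks to $(1-s_1,1)$.

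Put $\psi(s)=s^3(2-s)$. Since $\int_0^s(s-z)z(1-z)\,dz=\psi(s)/12$,
$$Z\,\mathbb E[g\mid\text{skeleton}]\ge\tfrac2{27}\big(\psi(s_1)+\psi(s_2)\big)+\tfrac8{81}\,s_2\,\psi(s_1).$$

On $[0,1]$ we have $\psi(s)\ge s-2s(1-s)$, because the difference is $s(1-s)(1-s+s^2)$. By (13) and $s_1+s_2\ge2s_1s_2$, the right-hand side above is at least
$$\tfrac2{27}(2s_1s_2-Z\delta)+\tfrac8{81}(s_1s_2-Z\delta)=\tfrac5{81}\cdot4s_1s_2-\tfrac{14}{81}Z\delta.$$
Hence
$$\mathbb E[g\mid\text{skeleton}]\ge\tfrac5{81}\Pr[\text{small pair}\mid\text{skeleton}]-\tfrac{14}{81}\,\delta.$$
This also holds for type II, where the right-hand side is nonpositive. Summing over rounds gives $\Delta+1\ge\frac5{81}N_{\rm s}-\frac{14}{81}\Delta$, which implies the lemma. ∎

### 4.4 Conclusion

By (11), (15) and Lemma 7,
$$4.365\,N_{\rm s}\le\tfrac23n+U+O(1).$$
By Lemmas 7 and 8,
$$\tfrac12(J-\Delta)\le0.0412\,N_{\rm s}+O(1)\le0.0063\,n+0.01\,U+O(1).$$
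Substituting into (12), and using $U\ge0$, gives
$$3\,\mathbb EA\ge\big(\tfrac76-0.0063\big)n-O(1).$$
This proves (9), and with it Theorem 2. ∎
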